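\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\p}{\partial}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Flat Background Deformation of Quasiclassical Lian-Zuckerman Algebras as a Maurer-Cartan Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zeitlin's theorem that the flat background deformation of the BRST operator extends to a deformation of the quasiclassical Lian-Zuckerman $A_{\infty}$-algebra, with unchanged homotopies and no operations beyond the trilinear one. The background is a Maurer-Cartan element in the algebra of differential operators with coefficients in the undeformed algebra. After twisting by it, the deformed algebra appears as the common kernel of a family of derivations, so none of its $A_{\infty}$ relations has to be checked. The argument applies to every vertex operator algebra with a formal parameter and to every constant tensor.
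\end{abstract}

\section{Introduction}
Open string theory suggests that the equations of gauge theory are Maurer-Cartan equations of a homotopy algebra built from two-dimensional operator products. For a vertex operator algebra (VOA), the first operations of such an algebra were found by B.H. Lian and G.J. Zuckerman \cite{lz}. They showed that the BRST complex has a product $\mu$ which is commutative and associative up to explicit homotopies $m$ and $n$.

A.M. Zeitlin \cite{zeit} introduced a quasiclassical limit $\mu_0,m_0,n_0$ of these operations on states of conformal weight zero. To commuting currents $s_i$ and a constant matrix $\eta^{ij}$ he attached a deformation $Q^{\eta}$ of the BRST operator. His main result, Theorem 4.1 of \cite{zeit}, says that the product can be deformed together with the differential. The homotopies $m_0,n_0$ stay the same, and one obtains an $A_{\infty}$-algebra with three operations. For $\beta$-$\gamma$ systems its Maurer-Cartan equation is the Yang-Mills equation with matter.

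The proof in \cite{zeit} expands the relations in powers of $\eta$ and tests them against multiplication tables for six types of states. It works out the principal cases and leaves the others to the reader. The later paper \cite{double} treats the deformation by a symmetric invertible matrix, starting from a Courant algebroid instead of a VOA. The Yang-Mills algebra itself has also been derived from strict algebras, by homotopy transfer \cite{rz}, \cite{worldline} and as a quotient of an algebra of superforms \cite{superforms}. Those derivations concern that particular example.

In this note we construct the deformed algebra in such a way that the $A_{\infty}$ relations hold automatically. The zero modes of the currents act on the undeformed algebra $\mF$ by commuting derivations $D_j$. Adjoining symbols $t_j$ for them gives an $A_{\infty}$-algebra $\mF[t]$, in which the background is a Maurer-Cartan element $\Phi=\sum\eta^{ij}cs_i\,t_j$. The algebra $\mF$ is the common kernel of the derivations $\p/\p t_j$. After the twist by $\Phi$ these operators need a correction in order to remain derivations, and the correction is given by $m_0$. The common kernel of the corrected operators is Zeitlin's algebra, with exactly his operations.

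The general tools are known. Twisting is a standard procedure (see \cite{cl}, \cite{dsv}). The idea of finding a deformed algebra inside a crossed product, as the invariants of a corrected dual action, is that of P. Kasprzak's approach to Rieffel deformation \cite{kasprzak}. Deformations generated by commuting derivations go back to M. Gerstenhaber \cite{gerst}; see \cite{ss} for related deformations of $A_{\infty}$-algebras. Our contribution is the observation that the flat background deformation is of this kind, which rests on Proposition 3.2 below.

The note is organized as follows. Section 2 fixes conventions and recalls the Lian-Zuckerman operations and twisting. In Section 3 we put the quasiclassical operations in closed form and prove the two identities that we need. Section 4 contains the proof of the theorem, and Section 5 some remarks. From \cite{zeit} we take only definitions, including the formula for the deformed product.

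\section{Lian-Zuckerman operations and twisting}
\noindent{\bf 2.1. Notation and conventions.} We write $a(z)=\sum_k a_{(k)}z^{-k-1}$ for vertex operators, $\p$ for the translation operator and $|a|$ for the ghost number. We use the standard identities of vertex algebras \cite{kac}: skew-symmetry, quasi-associativity and the commutator formula. By the last one, a zero mode $a_{(0)}$ is a derivation of all products. For an operator $X$ and a multilinear operation $\omega$ we put, with the Koszul sign rule,
\[
[X,\omega]=X\circ\omega-(-1)^{|X||\omega|}\,\omega\circ\sum(1\otimes\dots\otimes X\otimes\dots\otimes 1),
\]
and call $X$ a derivation of $\omega$ if this vanishes.

A {\it VOA with a formal parameter} \cite{zeit} is a VOA $\mV=V[h,h^{-1}]$ over $\mathbb{C}[h,h^{-1}]$, where $V=\oplus_{k\ge0}V^k$ is graded by conformal weight, $V[h]$ is a vertex subalgebra, and
\begin{equation}\label{par}
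x_{(k)}y\in hV[h]\quad (x,y\in V,\ k\ge0),\qquad L_{-1}V\subset V,\qquad L_1V^1\subset hV^0.
\end{equation}
The letter $u$ will denote a state of weight $0$, and $A,B$ states of weight $1$.\\

\noindent{\bf 2.2. The operations on light modes.} Tensor $\mV$ with the system of odd ghosts $b,c$, of weights $2,-1$ and ghost numbers $-1,1$, with $b(z)c(w)\sim(z-w)^{-1}$. The {\it light modes} are the states of total weight zero. They are spanned by
\begin{equation}\label{light}
u,\quad cA,\quad c\,\p^2c\,u,\quad\text{and the products of these with }\p c.
\end{equation}
In particular they lie in the vertex subalgebra $C=\bigwedge[c,\p c,\p^2c,\dots]\otimes\mV$. For ghost monomials $\alpha,\beta$ and $x,y\in\mV$, the products in $C$ are
\begin{equation}\label{prod}
(\alpha x)_{(i)}(\beta y)=\sum_{k\ge0}\frac{1}{k!}(\p^k\alpha)\beta\; x_{(i+k)}y.
\end{equation}
The BRST operator $Q$ and the operator $b_{-1}=\p/\p c$ are zero modes, so they are odd derivations of $C$ for any central charge. We abbreviate $a'=b_{-1}a$. On generators,
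\[
Qc=c\,\p c,\qquad Qx=\sum_{k\ge0}\frac{1}{k!}\,\p^kc\;L_{k-1}x .
\]
Hence $[Q,b_{-1}]=\p$, and
\begin{equation}\label{q}
Qu=c\,\p u,\quad Q(cA)=-\tfrac12c\,\p^2c\,L_1A,\quad Q(c\,\p^2c\,u)=0,\quad Q\,\p c=c\,\p^2c.
\end{equation}

Since $C$ has no states of weight below $-1$, the $i$-th product of two light modes vanishes for $i\ge1$. So only the first term survives in each of the series which define the Lian-Zuckerman homotopies. Writing $a_1\circ a_2=(a_1)_{(0)}a_2$, we are left with
\begin{gather}
\mu(a_1,a_2)=(a_1)_{(-1)}a_2,\qquad m(a_1,a_2)=(a_1\circ a_2)',\nonumber\\
n(a_1,a_2,a_3)=\mu(a_1',a_2\circ a_3)+(-1)^{|a_1||a_2|}\mu(a_2',a_1\circ a_3).\label{ops}
\end{gather}

\noindent{\bf Proposition 2.1.} \cite{lz} {\it On light modes,
\begin{gather}
Q^2=0,\qquad [Q,\mu]=0,\label{r1}\\
[Q,m](a_1,a_2)=\mu(a_1,a_2)-(-1)^{|a_1||a_2|}\mu(a_2,a_1),\label{r2}\\
[Q,n](a_1,a_2,a_3)=\mu(\mu(a_1,a_2),a_3)-\mu(a_1,\mu(a_2,a_3)).\label{r3}
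\end{gather}}
\noindent{\bf Proof.} We know that $Q$ is a derivation, and $Q^2=0$ follows from \eqref{q} and $L_1L_{-1}u=0$. By skew-symmetry and quasi-associativity, the right sides of \eqref{r2} and \eqref{r3} are
\[
\p(a_1\circ a_2)\qquad\text{and}\qquad \mu(\p a_1,a_2\circ a_3)+(-1)^{|a_1||a_2|}\mu(\p a_2,a_1\circ a_3).
\]
These are the expressions \eqref{ops} for $m$ and $n$ with $b_{-1}$ replaced by $[Q,b_{-1}]=\p$. $\hfill\blacksquare$\\

\noindent{\bf 2.3. A reminder on $A_{\infty}$-algebras and twisting.} Let $Q,\mu,n$ be operations with one, two and three arguments, of degrees $1,0,-1$, on a graded space. Put
\begin{gather*}
\tm_1=Q,\qquad \tm_2(a_1,a_2)=(-1)^{|a_1|+1}\mu(a_1,a_2),\\
\tm_3(a_1,a_2,a_3)=(-1)^{|a_2|+1}n(a_1,a_2,a_3),
\end{gather*}
$\tm_k=0$ for $k\ge4$, and $\tm=\sum_k\tm_k$. We say that $Q,\mu,n$ form an {\it $A_{(3)}$-algebra} if the $A_{\infty}$ relations
\begin{equation}\label{ainf}
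\sum_{0\le r<s\le k}(-1)^{|a_1|+\dots+|a_r|-r}\,\tm(a_1,\dots,a_r,\tm(a_{r+1},\dots,a_s),a_{s+1},\dots,a_k)=0
\end{equation}
hold for all $k$. For $k\le3$ they are \eqref{r1} and \eqref{r3}. For $k=4$ we get the pentagon relation
\begin{multline}\label{pent}
(-1)^{|a_1|}\mu(a_1,n(a_2,a_3,a_4))+\mu(n(a_1,a_2,a_3),a_4)\\
=n(\mu(a_1,a_2),a_3,a_4)-n(a_1,\mu(a_2,a_3),a_4)+n(a_1,a_2,\mu(a_3,a_4)).
\end{multline}
For $k=5$ every term is a composition of $n$ with $n$, and for $k\ge 6$ all terms vanish.

For an element $g$ of degree $1$, let $\iota_g$ insert $g$ in all possible positions:
\[
(\iota_g\omega)(a_1,\dots,a_k)=\sum_{r=0}^k\omega(a_1,\dots,a_r,g,a_{r+1},\dots,a_k).
\]
The operators $\iota_g$ commute with each other. The following facts are standard (cf. \cite{cl}, \cite{dsv}).\\

\noindent{\bf Proposition 2.2.} {\it Let $\Phi$ be an element of degree $1$ in an $A_{(3)}$-algebra such that $\sum_k\tm_k(\Phi,\dots,\Phi)=0$.\\
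i) The twisted operations $\tm^{\Phi}=\exp(\iota_{\Phi})\tm$ form an $A_{(3)}$-algebra.\\
ii) If an operator $\nabla$ of degree $0$ satisfies $[\nabla,\tm_k]=-\iota_{\nabla\Phi}\tm_{k+1}$ for all $k\ge1$, then $\nabla$ is a derivation of all the twisted operations.}\\

\noindent{\bf Proof.} The value $\tm^{\Phi}(a_1,\dots,a_k)$ is the sum of the values of $\tm$ on all words obtained from $a_1,\dots,a_k$ by inserting copies of $\Phi$. Sum \eqref{ainf} over these words. The terms in which the inner operation contains only copies of $\Phi$ add up to zero, and the rest is \eqref{ainf} for $\tm^{\Phi}$. This proves i). Next, $[\nabla,\iota_{\Phi}\omega]=\iota_{\Phi}[\nabla,\omega]+\iota_{\nabla\Phi}\omega$ for any $\omega$. Therefore $[\nabla,\tm^{\Phi}]=\exp(\iota_{\Phi})([\nabla,\tm]+\iota_{\nabla\Phi}\tm)$, which gives ii). $\hfill\blacksquare$

\section{The quasiclassical limit in closed form}
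\noindent{\bf 3.1. The operations.} By \eqref{par}, the $(-1)$-st product makes $V=V[h]/hV[h]$ a commutative associative algebra. For $x,y\in V^0\oplus V^1$ put
\[
[x,y]=h^{-1}x_{(0)}y \bmod h,\qquad \la x,y\ra=h^{-1}x_{(1)}y\bmod h.
\]
The pairing vanishes unless $x,y\in V^1$, and it is symmetric by skew-symmetry. It is $V^0$-bilinear, because $[A_{(1)},u_{(-1)}]B=(A_{(0)}u)_{(0)}B\in h^2V[h]$.

Rescale the ghosts by $\theta=h\,\p c$, $\psi=h\,\p^2c$. The quasiclassical complex of \cite{zeit} is the space $\mF=\mF_0\oplus\dots\oplus\mF_3$, graded by ghost number and spanned by
\[
u,\quad cA,\quad c\psi u,\quad \theta u,\quad \theta cA,\quad \theta c\psi u\qquad (u\in V^0,\ A\in V^1).
\]
It is the weight zero part of the supercommutative algebra $\bigwedge[c,\theta,\psi]\otimes V$, whose product we denote by juxtaposition. By \eqref{par} and \eqref{q}, $Q$ preserves $\mF$. We put $\la cA,cB\ra=\la A,B\ra$ and extend this pairing to $\mF$ by zero on the other five types of states. Finally, $\bar a$ is the part of $a\in\mF$ of positive ghost number.\\

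\noindent{\bf Proposition 3.1.} {\it The operations $\mu,m,n$ preserve $\mF[h]$. Their reductions modulo $h$ satisfy \eqref{r1}--\eqref{r3} and are given by
\begin{align}
\mu_0(\alpha x,\beta y)&=\alpha\beta\,xy+\theta\alpha'\beta\,[x,y]+\tfrac12\alpha'\psi\beta\,\la x,y\ra,\label{mu0}\\
m_0(a_1,a_2)&=-\theta\la a_1,a_2\ra,\label{m0}\\
n_0(a_1,a_2,a_3)&=\theta\bar a_1\la a_2,a_3\ra+(-1)^{|a_1||a_2|}\theta\bar a_2\la a_1,a_3\ra,\label{n0}
\end{align}
where $\alpha,\beta$ are monomials in $c,\theta,\psi$.}\\

\noindent{\bf Proof.} Let $C^+=\bigwedge[c,\theta,\p\theta,\dots]\otimes V[h]$. Its weight zero part is $\mF[h]$, and it is stable under $b_{-1}$. A ghost monomial $\alpha\in C^+$ contains $c$ at most once, so $h\p^k\alpha\in C^+$. Hence \eqref{par} and \eqref{prod} show that $C^+$ is closed under $\mu$ and $\circ$. Thus the operations \eqref{ops} preserve $\mF[h]$, and Proposition 2.1 can be reduced modulo $h$.

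Modulo $hC^+$ we have $h\p\alpha\equiv\theta\alpha'$. A state in $V^1$ comes with $\alpha=c$ or $c\theta$, and in both cases $h\p^2\alpha\equiv\alpha'\psi$. Now \eqref{prod} with $i=-1$ gives \eqref{mu0}. With $i=0$ it gives $(\alpha x)\circ(\beta y)\equiv\theta\alpha'\beta\la x,y\ra$, that is,
\[
a_1\circ a_2\equiv\theta c\,\la a_1,a_2\ra .
\]
This implies \eqref{m0}. Since $a'$ does not contain $c$, formula \eqref{prod} gives $\mu(a',\theta c\,u)\equiv\theta c\,a'u=\theta\bar a\,u$, and \eqref{n0} follows. $\hfill\blacksquare$\\

\noindent Put $I=\theta\mF$. The following properties can be read off from \eqref{mu0}--\eqref{n0}.
\begin{itemize}
\item[(a)] The operations $m_0$ and $n_0$ are $V^0$-multilinear, take values in $I$, and vanish if an argument lies in $V^0+I$. Moreover, $n_0$ is graded symmetric in its first two arguments.
\item[(b)] The subspace $I$ is a two-sided ideal for $\mu_0$, and $\mu_0(I,I)=0$.
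\item[(c)] We have $\mu_0(u,a)=ua$ and $\mu_0(\theta u,a)=(-1)^{|a|}\mu_0(a,\theta u)=\theta ua$. The difference $\mu_0(a,u)-ua$ lies in $I$, and it vanishes for $a\in I$.
\end{itemize}

\noindent{\bf 3.2. Two identities.} The first is the undeformed case of the theorem (Theorem 3.2 of \cite{zeit}). Properties (a)--(c) reduce it to the single case computed there.\\

\noindent{\bf Theorem 3.1.} {\it The operations $Q,\mu_0,n_0$ form an $A_{(3)}$-algebra on $\mF$.}\\

\noindent{\bf Proof.} Compositions of $n_0$ with $n_0$ vanish by (a), so only \eqref{pent} remains. If some $a_r$ lies in $I$, all five terms vanish by (a) and (b). If some $a_r=u\in V^0$, the three terms in which $u$ is an argument of $n_0$ vanish. By (a) and (c), each of the other two is $u$ times the value of $n_0$ on the remaining arguments, and they cancel.

As $\mF$ ends in degree $3$, this leaves $a_r=cA_r$ for all $r$. By \eqref{mu0},
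\[
\mu_0(cA,cB)\in-\tfrac12c\psi\la A,B\ra+I,\qquad \mu_0(cA,\theta cB)=\mu_0(\theta cA,cB)=\tfrac12\theta c\psi\la A,B\ra .
\]
With $(rs)=\la A_r,A_s\ra$, relation \eqref{pent} is therefore $\frac12\theta c\psi$ times the identity
\[
\big[(13)(24)-(12)(34)\big]+\big[(14)(23)-(13)(24)\big]=-(12)(34)+(14)(23)+0 .
\]
This completes the proof. $\hfill\blacksquare$\\

From now on $\tm_k$ refers to $Q,\mu_0,n_0$. By the symmetry of $n_0$,
\begin{equation}\label{cancel}
\tm_3(g,a_1,a_2)+\tm_3(a_1,g,a_2)=0\qquad (g\in\mF_1).
\end{equation}
The second identity says that inserting a closed element has the same effect on the operations as an infinitesimal linear change of variables.\\

\noindent{\bf Proposition 3.2.} {\it Let $g\in\mF_1$ and $Qg=0$. Then the operator $Ka=-m_0(g,a)=\theta\la g,a\ra$ of degree $0$ satisfies
\[
[K,\tm_k]=\iota_g\tm_{k+1}\qquad\text{for all }k\ge1 .
\]}
\noindent{\bf Proof.} For $k=1$ this is \eqref{r2} with first argument $g$. For $k\ge3$ both sides vanish, by (a). For $k=2$, in view of \eqref{cancel}, the claim is
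\[
K\mu_0(a_1,a_2)-\mu_0(Ka_1,a_2)-\mu_0(a_1,Ka_2)=(-1)^{|a_1|+|a_2|}n_0(a_1,a_2,g).
\]
If $a_1$ or $a_2$ lies in $V^0$, both sides vanish by (a) and (c). Otherwise $\mu_0(a_1,a_2)$ has degree at least $2$ and is killed by $K$. By (c) and \eqref{n0}, both sides then equal $-\theta a_2\la g,a_1\ra-(-1)^{|a_1|}\theta a_1\la g,a_2\ra$. $\hfill\blacksquare$

\section{The flat background deformation as a twist}
\noindent{\bf 4.1. The background.} Let $s_1,\dots,s_N\in V^1$ be primary states with $s_i(z)s_j(w)\sim0$. Let $\eta^{ij}$ be any constant matrix, not necessarily symmetric or invertible. Summing over repeated indices here and below, put
\[
f_i=cs_i,\qquad g^j=\eta^{ij}f_i,\qquad D_j=-h^{-1}(s_j)_{(0)} .
\]
The operators $D_j$ commute with each other and preserve $\mF[h]$. They are derivations of all products of $C$ and commute with $b_{-1}$. They also commute with $Q$, since the zero mode of a primary field of weight $1$ commutes with the Virasoro algebra. Their reductions modulo $h$, again denoted $D_j$, are therefore commuting derivations of $Q,\mu_0,m_0,n_0$, and they preserve $I$. In the notation of \cite{zeit}, $D_j=\{f_j,\cdot\}_0$. The assumptions on $s_i$ give
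\begin{equation}\label{abel}
Qg^j=0,\qquad D_lg^j=0,\qquad \mu_0(g^j,g^l)=0,\qquad \la g^j,g^l\ra=0 .
\end{equation}
The deformed operations of \cite{zeit} are $Q^{\eta}=Q+R$ and $\mu_0^{\eta}=\mu_0+\nu$, where
\begin{equation}\label{def}
Ra=\mu_0(g^j,D_ja),\qquad \nu(a_1,a_2)=n_0(g^j,D_ja_1,a_2)-\mu_0(m_0(g^j,a_1),D_ja_2).
\end{equation}

\noindent{\bf 4.2. Differential operators with coefficients in $\mF$.} Let $\mF[t]=\mF\otimes\mathbb{C}[t_1,\dots,t_N]$, with $t_j$ of degree $0$. Let $\omega$ be a multilinear operation on $\mF$ of which all the $D_j$ are derivations. We extend it to $\mF[t]$ as one multiplies differential operators, moving each $t_j$ to the right by the rule $t_ja=at_j+D_ja$. Explicitly, for polynomials $P_r$,
\begin{equation}\label{ext}
\omega(a_1P_1,\dots,a_kP_k)=\omega\Big(\prod_{r=1}^kP_r\big(t+D^{(r+1)}+\dots+D^{(k)}\big)\;a_1\otimes\dots\otimes a_k\Big).
\end{equation}
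Here $D^{(r)}=(D_1,\dots,D_N)$ acts on the $r$-th factor, and on the right the $t_j$ are treated as scalars.

This extension respects substitution of one operation into another, because applying $D_j$ to the output of the inner operation is the same as applying the sum of the $D_j^{(r)}$ to its inputs. It also respects substitution of the elements $g^j$, which all the $D_l$ kill. Thus Theorem 3.1, and Proposition 3.2 for $g=g^j$, remain true on $\mF[t]$. Finally, \eqref{ext} and the product rule show that $\p/\p t_j$ is a derivation of every extended operation.\\

\noindent{\bf 4.3. The deformation theorem.} We can now prove Theorem 4.1 of \cite{zeit}.\\

\noindent{\bf Theorem 4.1.} {\it Let $\mV$ be a VOA with a formal parameter, and let $s_i$, $\eta^{ij}$ be as in subsection 4.1.\\
i) The operations $Q^{\eta},\mu_0^{\eta}$ and the undeformed homotopies $m_0,n_0$ satisfy the relations \eqref{r1}--\eqref{r3} of a homotopy commutative and homotopy associative algebra on $\mF$.\\
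ii) The operations $Q^{\eta},\mu_0^{\eta},n_0$ form an $A_{\infty}$-algebra in which all operations with four or more arguments are zero.}\\

\noindent{\bf Proof.} Put $\Phi=g^jt_j\in\mF[t]$. By \eqref{abel} and \eqref{n0}, each $\tm_k(\Phi,\dots,\Phi)$ vanishes. So $\tm^{\Phi}$ is an $A_{(3)}$-structure on $\mF[t]$. Let
\[
K^ja=\theta\la g^j,a\ra,\qquad \nabla^j=\frac{\p}{\p t_j}-K^j .
\]
Then $\nabla^j\Phi=g^j$ by \eqref{abel}, and $[\nabla^j,\tm_k]=-\iota_{g^j}\tm_{k+1}$ by Proposition 3.2. According to Proposition 2.2, the $\nabla^j$ are derivations of $\tm^{\Phi}$. Hence {\it their common kernel $W$ is an $A_{(3)}$-subalgebra of the twisted algebra.}

Evaluation at $t=0$ identifies $W$ with $\mF$. It is injective, because the part of lowest degree in $t$ of a nonzero element of $W$ is killed by all $\p/\p t_j$, and so is constant. It is surjective, because $K^lK^j=0$ and therefore
\[
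\sigma(a)=a+(K^ja)\,t_j\in W\qquad\text{for all }a\in\mF .
\]
Consequently the operations $\tm^{\Phi}_k(\sigma a_1,\dots,\sigma a_k)|_{t=0}$ form an $A_{(3)}$-algebra on $\mF$.

Let us read off these operations. At $t=0$ each $t_j$ acts as $D_j$ on the arguments to its right, and a $t_j$ in the last argument gives zero. Inside $\tm_3$ we may replace $\sigma a$ by $a$, by (a). For $k=3$ we get $\tm_3$ itself. For $k=1$ we get
\[
Qa+\tm_2(g^j,D_ja)+\tm_3(g^j,g^l,D_jD_la).
\]
The last term vanishes by \eqref{cancel}, which leaves $Q^{\eta}a$. For $k=2$ we get
\begin{multline*}
\tm_2(a_1,a_2)+\tm_2(K^ja_1,D_ja_2)+\tm_3(g^j,D_ja_1,a_2)\\
+\tm_3(g^j,a_1,D_ja_2)+\tm_3(a_1,g^j,D_ja_2).
\end{multline*}
The second line vanishes by \eqref{cancel}, and the first is $(-1)^{|a_1|+1}\mu_0^{\eta}(a_1,a_2)$. This proves ii), and with it the relations \eqref{r1} and \eqref{r3} in i).

It remains to prove \eqref{r2}, that is, to show that the graded commutator of $\nu$ equals $[R,m_0]$. By \eqref{n0} and (c),
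\[
\nu(a_1,a_2)=\theta g^j\la D_ja_1,a_2\ra+\theta\la g^j,a_1\ra D_ja_2+(-1)^{|a_1|}\theta\la g^j,a_2\ra D_j\bar a_1 .
\]
Writing $u_r=a_r-\bar a_r\in V^0$, we obtain
\begin{multline*}
\nu(a_1,a_2)-(-1)^{|a_1||a_2|}\nu(a_2,a_1)\\
=\theta g^jD_j\la a_1,a_2\ra-\theta\la g^j,a_2\ra D_ju_1+\theta\la g^j,a_1\ra D_ju_2 .
\end{multline*}
The pairing vanishes on $R\bar a_r$, which has degree at least $2$. So by \eqref{m0} and (c), the three terms on the right are $Rm_0(a_1,a_2)$, $m_0(Ra_1,a_2)$ and $(-1)^{|a_1|}m_0(a_1,Ra_2)$. $\hfill\blacksquare$

\section{Some remarks}
\noindent{\bf 5.1. Functoriality.} Fix $\eta$. A homomorphism of VOAs with a formal parameter which respects $V[h]$, the Virasoro element and the states $s_i$ commutes with the operations \eqref{ops} and \eqref{def}. It therefore induces a strict morphism of the algebras of Theorem 4.1. This is the functor to $A_{\infty}$-algebras described in \cite{zeit}.\\

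\noindent{\bf 5.2. The Yang-Mills equation.} For a Lie algebra $\mathfrak{g}$ and $\Psi\in\mF_1\otimes\mathfrak{g}$, the Yang-Mills equation of $\mV$ is defined in \cite{zeit} as
\[
Q^{\eta}\Psi+\mu_0^{\eta}(\Psi,\Psi)+n_0(\Psi,\Psi,\Psi)=0
\]
in $\mF\otimes U(\mathfrak{g})$. The map $\sigma$ is an injective strict morphism into the twisted algebra. Hence this equation is equivalent to the {\it undeformed} Maurer-Cartan equation for the element $\Phi+\sigma(\Psi)$ of $\mF[t]\otimes U(\mathfrak{g})$.

For $\beta$-$\gamma$ systems with $s_j=\beta_j$, the $D_j$ are the coordinate derivatives and $\Phi+\sigma(\Psi)$ is a differential operator of first order. In this example the deformation is a version of a familiar step in reduced models of gauge theory \cite{gk}: the field equations are recovered from the equations for matrices by substituting covariant derivatives.

\begin{thebibliography}{99}
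\bibitem{worldline} R. Bonezzi, C. Chiaffrino, O. Hohm, M.F. Kallimani, {\it Yang-Mills kinematic algebra via homotopy transfer from a worldline operator algebra}, arXiv:2508.17933.
\bibitem{superforms} R. Bonezzi, C. Chiaffrino, O. Hohm, M.F. Kallimani, {\it Color-kinematics duality from an algebra of superforms}, arXiv:2601.02478.
\bibitem{cl} J. Chuang, A. Lazarev, {\it L-infinity maps and twistings}, arXiv:0912.1215.
\bibitem{dsv} V. Dotsenko, S. Shadrin, B. Vallette, {\it Maurer-Cartan methods in deformation theory: the twisting procedure}, arXiv:2212.11323.
\bibitem{gerst} M. Gerstenhaber, {\it On the deformation of rings and algebras: III}, Ann. of Math. 88 (1968) 1--34.
\bibitem{gk} D.J. Gross, Y. Kitazawa, {\it A quenched momentum prescription for large-$N$ theories}, Nucl. Phys. B206 (1982) 440--472.
\bibitem{kac} V. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., AMS, 1998.
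\bibitem{kasprzak} P. Kasprzak, {\it Rieffel deformation via crossed products}, arXiv:math/0606333.
\bibitem{lz} B.H. Lian, G.J. Zuckerman, {\it New perspectives on the BRST-algebraic structure of string theory}, Commun. Math. Phys. 154 (1993) 613--646.
\bibitem{rz} M. Rocek, A.M. Zeitlin, {\it Homotopy algebras of differential (super)forms in three and four dimensions}, arXiv:1702.03565.
\bibitem{ss} A.A. Sharapov, E.D. Skvortsov, {\it Cup product on $A_{\infty}$-cohomology and deformations}, arXiv:1901.07872.
\bibitem{zeit} A.M. Zeitlin, {\it Quasiclassical Lian-Zuckerman homotopy algebras, Courant algebroids and gauge theory}, Commun. Math. Phys. 303 (2011) 331--359, arXiv:0910.3652.
\bibitem{double} A.M. Zeitlin, {\it The BV double of a Courant algebroid}, arXiv:2410.20510.
\end{thebibliography}

\end{document}
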